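\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{property}{Property}
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{exam}{Example}[section]
\newcommand{\at}[1]{\langle #1\rangle}
\newcommand{\G}{\mathbb{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\ov}{\overline}

\begin{document}

\title{\large\bf The shift condition in the definition of convolution equivalence is redundant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A distribution is called convolution equivalent if it satisfies two conditions: the tail of its convolution square is asymptotically proportional to its own tail, and a fixed shift of the argument changes the tail by an asymptotically constant factor. We show that the first condition implies the second for every distribution on the real line, with shifts restricted to the lattice in the lattice case. The same is true on the half-line for point masses, for probabilities of intervals of a fixed length and for bounded densities. The convolution square may also be replaced by a compound Poisson, compound geometric or similar distribution. In particular, the ratio hypothesis of the Chover--Ney--Wainger theorem and the long-tail hypothesis in the definition of local subexponentiality on the half-line can be omitted. A lacunary mixture of uniform distributions shows that the implication fails for unbounded densities.
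\end{abstract}

\section{Introduction}

Throughout, $F$ is a probability distribution on $\R$ whose tail $\ov F(x)=F(x,\infty)$ is positive for all $x$. We write $F^{*k}$ for its $k$th convolution power and put
\[
\varphi(\theta)=\int e^{\theta y}F(dy)\in(0,\infty].
\]
The symbols $\sim$, $o$ and $O$ refer to $x\to\infty$, and $\I$ denotes an indicator. We call $F$ \emph{lattice} if it is concentrated on $\lambda\Z$ for some $\lambda>0$. The largest such $\lambda$ is the \emph{span}, and we then put $\G=\lambda\Z$. For non-lattice $F$ we put $\G=\R$. We call $F$ \emph{heavy-tailed} if $\varphi(\theta)=\infty$ for all $\theta>0$.

The class $\mathcal S(\gamma)$ of \emph{convolution equivalent} distributions, $\gamma\ge0$, is defined by two requirements. The first is the \emph{shift condition}
\begin{equation}\label{shift}
\ov F(x-t)\sim e^{\gamma t}\,\ov F(x)\qquad\text{for every }t\in\G .
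\end{equation}
The second is the \emph{convolution condition}
\begin{equation}\label{conv}
\ov{F^{*2}}(x)/\ov F(x)\to c<\infty .
\end{equation}
Distributions that satisfy \eqref{shift} with $\gamma=0$ are \emph{long-tailed}, and $\mathcal S(0)$ is the class of \emph{subexponential} distributions. For background see \cite{EG,FKZ}.

There are local versions of these classes. The tail is replaced by the point mass $F\{n\}$ in \cite{CNW,EH}, by a density in \cite{CNW,Kl}, and by the probability $F(x,x+\ell]$ in \cite{AFK}. Each of these definitions again consists of a shift condition and a convolution condition.

In the original setting of Chistyakov \cite{Chi}, the shift condition is not needed. He observed that, on the half-line, \eqref{conv} with $c=2$ forces $F$ to be long-tailed. His argument rests on the inequality $\ov F(x-t)\ge\ov F(x)$ for $t\geq0$. This inequality is too weak when $\gamma>0$, it is reversed for negative summands, and it has no local analogue. Accordingly, Chover, Ney and Wainger \cite{CNW} imposed the shift condition as a separate hypothesis, and it has been part of the definitions ever since.

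Much work has gone into identifying the constant $c$. Under both conditions $c=2\varphi(\gamma)$. This was proved by Banach algebra methods in \cite{CNW}; for tails see also \cite{Rog,Pak,Wat08}. Continuing the work of Rudin \cite{Rud}, Foss and Korshunov \cite{FK} proved that on the half-line \eqref{conv} alone gives $c=2\varphi(\hat\gamma)$, where $\hat\gamma=\sup\{\theta:\varphi(\theta)<\infty\}$. Related results for random sums and for the whole line are in \cite{DFK08,YWC}. Together with Chistyakov's observation, the theorem of \cite{FK} yields \eqref{shift} for heavy-tailed distributions on the half-line. To the best of our knowledge, the following questions have otherwise remained open.

\medskip
\noindent{\bf Question 1.} Does \eqref{conv} imply \eqref{shift} for some $\gamma\ge0$?

\medskip
\noindent{\bf Question 2.} Does the analogous implication hold on the half-line for point masses, interval probabilities and densities? For instance, does $p^{*2}_n\sim2p_n$ imply $p_{n+1}\sim p_n$ for a probability sequence $(p_n)_{n\geq 0}$?

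\medskip
\noindent{\bf Question 3.} Does the shift condition follow when $F^{*2}$ is replaced by a compound distribution, such as a compound Poisson or compound geometric one?

\medskip
We answer Question 1 affirmatively for all distributions on the real line. The answer to Question 2 is affirmative for point masses, interval probabilities and bounded densities, and negative for unbounded densities. We answer Question 3 affirmatively for a class of counting variables that includes the Poisson and geometric ones.

A related phenomenon appears in the work of Xu, Foss and Wang \cite{XFW}, who studied convolution roots of long-tailed distributions. They constructed distributions $F$ that are not long-tailed although $F^{*2}$ is. The mass of these distributions sits on very sparse scales. Wherever $\ov F$ is irregular, the tail of $F^{*2}$ is produced by two large summands, which smooth it out. They also proved that long-tailedness does pass from $F^{*2}$ to $F$ when the two tails are of the same order. So a root inherits the smoothness created by convolution unless two large summands hide its irregularity.

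Two large summands also play a role in our proof. Comparability of the tails is not enough for our questions (see Example \ref{ex}), so we have to exclude two large summands altogether. We first show that the convolution condition determines the asymptotics of \emph{all} convolution powers. Comparing $F^{*j}$ with $F^{*2j}$ for large $j$ then shows that two large summands are negligible. After that the tail is asymptotically proportional to a local average of itself, and Deny's theorem applies. Our counterexample uses the lacunary mixtures of \cite{XFW}, moved from large scales to small ones.

Section 2 states and discusses the results. Section 3 contains the proofs of Theorem \ref{th1} and Corollary \ref{cor1}. The remaining statements are proved in Section 4, and the Appendix comments on the hypotheses.

\section{Main results and discussion}

We treat three cases together. For a finite measure $\mu$, the symbol $\mu\at x$ has one of the following meanings.

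\begin{itemize}
\item[(T)] \emph{Tails.} $F$ is any distribution on $\R$, and $\mu\at x=\mu(x,\infty)$.
\item[(L)] \emph{Local probabilities.} $F$ is concentrated on $[0,\infty)$, and $\mu\at x=\mu(x,x+\ell]$ for a fixed $\ell\in(0,\infty)$. If $F$ is lattice, then $\ell$ is a multiple of its span.
\item[(D)] \emph{Densities.} $F$ is concentrated on $[0,\infty)$ and has a bounded Borel density $f$, and $\mu\at x$ is the density of $\mu$ at $x$. Here $F\at x=f(x)$, and densities of convolutions are defined at every point by the convolution integral.
\end{itemize}
In cases (T) and (D) we put $\ell=0$. In all cases we assume that $F\at x>0$ for all large $x$.

\begin{thm}\label{th1}
In each of the cases {\rm(T)}, {\rm(L)} and {\rm(D)}, suppose that
\begin{equation}\label{hyp}
F^{*2}\at x/F\at x\to c<\infty .
\end{equation}
Then there is $\gamma\ge0$ such that $\varphi(\gamma)=c/2$ and
\begin{equation}\label{concl}
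F\at{x-t}\sim e^{\gamma t}F\at x\qquad\text{for every }t\in\G .
\end{equation}
\end{thm}

\begin{remark}
The main assertion is \eqref{concl}. On the half-line the value of $c$ is known from \cite{FK}, since a local relation can be summed or integrated to a relation between tails. Our proof does not use that result and gives it anew for finite $c$. We make no claim about local probabilities or densities of two-sided distributions.
\end{remark}

\begin{cor}\label{cor1}
{\rm(1)} A distribution $F$ on $\R$ belongs to $\bigcup_{\gamma\ge0}\mathcal S(\gamma)$ if and only if $\ov{F^{*2}}(x)/\ov F(x)$ has a finite limit.

\noindent{\rm(2)} If $F$ is a heavy-tailed distribution on $\R$ and this limit is finite, then the limit equals $2$ and $F$ is long-tailed.

\noindent{\rm(3)} Let $(p_n)_{n\ge0}$ be a probability sequence with $p_n>0$ for all large $n$, and let $p_n^{*2}/p_n\to c<\infty$. Then $p_n/p_{n+1}\to r$ for some $r\in[1,\infty)$, and $\sum_np_nr^n=c/2$. In particular, $p_n^{*2}\sim2p_n$ implies $p_{n+1}\sim p_n$.

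\noindent{\rm(4)} Let $X$ and $Y$ be independent copies of a positive unbounded random variable with $\log X$ non-lattice. If $\Pb(XY>x)/\Pb(X>x)\to c<\infty$, then $\Pb(X>x)$ is regularly varying with some index $-\gamma\le0$, and $c=2\E X^\gamma$.
\end{cor}

\begin{remark}
Part (3) says that the ratio and summability hypotheses of Chover, Ney and Wainger follow from their convolution hypothesis. In part (2), heavy tails cannot be replaced by the assumption $c=2$. Indeed, as is well known, a member of $\mathcal S(\gamma)$ with $\gamma>0$ can be translated so that $\varphi(\gamma)=1$.
\end{remark}

We turn to random sums. Let $\tau$ be a counting variable with $q_i=\Pb(\tau=i)$, and put $F^{*\tau}\at x=\sum_{i\ge1}q_iF^{*i}\at x$ for $x>0$. We assume that $q_2>0$ and that, for every $\varepsilon>0$,
\begin{equation}\label{tau}
q_i\le\varepsilon\sum_{j=1}^{i-1}q_jq_{i-j}\qquad\text{for all sufficiently large }i .
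\end{equation}
Condition \eqref{tau} holds for bounded, Poisson, geometric and negative binomial $\tau$; see the Appendix.

\begin{thm}\label{th2}
Let $q_2>0$ and let \eqref{tau} hold. In each of the cases {\rm(T)}, {\rm(L)} and {\rm(D)}, suppose that $F^{*\tau}\at x\sim cF\at x$ with $0<c<\infty$. Then there is $\gamma\ge0$ such that $\varphi(\gamma)<\infty$, relation \eqref{concl} holds, and
\[
F^{*2}\at x\sim2\varphi(\gamma)F\at x,\qquad c=\sum_{i\ge1}iq_i\,\varphi(\gamma)^{i-1}.
\]
\end{thm}

The next corollary concerns a labelled combinatorial class in which $C(z)$ and $A(z)$ are the exponential generating functions of connected structures and of all structures. The ratio $C_n/A_n$ of their coefficients is the probability of connectedness, whose limit was studied in \cite{BBCR}.

\begin{cor}\label{cor2}
Let $C(z)=\sum_{n\ge1}C_nz^n$ have non-negative coefficients and radius of convergence $R>0$. Let $A(z)=\sum_nA_nz^n=e^{C(z)}$, with $A_n>0$ for all large $n$. If $C_n/A_n\to\rho>0$, then $R<\infty$, $C_n/C_{n+1}\to R$ and $\rho=1/A(R)$.
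\end{cor}

\begin{remark}
For tails on the half-line, the constant in Theorem \ref{th2} was identified in \cite{DFK08} under a moment assumption on $\tau$. In the Poisson case for point masses, the theorem of Embrechts and Hawkes \cite{EH} has a ratio condition among its hypotheses. In Theorem \ref{th2} and Corollary \ref{cor2} that condition is a conclusion.
\end{remark}

Finally, we show that boundedness cannot be dropped in case (D).

\begin{defin}\label{def}
Let $a_n=2^{2^n-2}$ for $n\ge1$. Let $\eta$ and $U$ be independent, with $\Pb(\eta=a_n)=2^{-n}$ and $U$ uniform on $(0,1)$. The variable $\xi=1+U/\eta$ has the density
\[
r(x)=\sum_{n\ge1}2^{-n}a_n\,\I(0<x-1<1/a_n).
\]
Define $s_j>0$ by $1-\sqrt{1-z}=\sum_{j\ge1}s_jz^j$, and put $f=\sum_{j\ge1}s_jr^{*j}$.
\end{defin}

\begin{prop}\label{prop}
The function $f$ of Definition \ref{def} is a probability density on $[0,\infty)$. It is finite everywhere, and $f^{*2}(x)=2f(x)>0$ for all $x>2$. However, for every integer $m\ge2$, the ratio $f(x)/f(x+1/2)$ is essentially unbounded on $(m,m+1/4)$.
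\end{prop}

\section{Proofs of Theorem \ref{th1} and Corollary \ref{cor1}}

We shall use two classical facts. The first is Deny's theorem \cite{Deny} for the groups $\R$ and $\lambda\Z$.

\begin{property}\label{P1}
Let $\beta>0$, and let $h\ge0$ be a locally bounded Borel function on $\G$ such that $\int h(t-y)F(dy)=\beta h(t)$ for all $t\in\G$. Then $h$ coincides almost everywhere (everywhere, if $F$ is lattice) with a non-negative linear combination of the functions $e^{-\theta t}$, where $\theta$ runs over the real roots of $\varphi(\theta)=\beta$.
\end{property}

By strict convexity there are at most two roots. There is at most one if $F$ is concentrated on $[0,\infty)$. The second fact is in \cite[Section V.4a]{Fel}.

\begin{property}\label{P2}
Let $F$ be concentrated on $[0,\infty)$, and let $\Sigma$ be the union of the supports of the $F^{*i}$, $i\geq1$. If $F$ is non-lattice, then for every $\varepsilon>0$ the set $\Sigma$ meets $(x,x+\varepsilon)$ for all large $x$. If $F$ is lattice, then $\Sigma$ contains all large multiples of the span.
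\end{property}

Put $g(x)=F\at x$ and $g_k(x)=F^{*k}\at x$. Let $X_1,X_2,\dots$ be independent with distribution $F$, and let $S_n=X_1+\dots+X_n$. The letter $C$ denotes constants that do not depend on $x$. In all three cases
\begin{equation}\label{basic}
(\mu*\nu)\at x=\int\mu\at{x-y}\,\nu(dy)=\int\nu\at{x-y}\,\mu(dy).
\end{equation}
Let $\mu^K$ be the restriction of $\mu$ to $(K,\infty)$. Suppose that $\mu\at t\le\mu'\at t$ for all $t\ge K-\ell$. Then $\mu^K\at t\le\mu'\at t$ for \emph{all} $t$. In case (T) this follows from monotonicity. In the other two cases $\mu^K\at t=0$ for $t\le K-\ell$. Using \eqref{basic} twice, we obtain the following rule:
\begin{equation}\label{rule}
\begin{gathered}
\text{if }\mu\at t\le\mu'\at t\text{ and }\nu\at t\le\nu'\at t\text{ for all }t\ge K-\ell,\\
\text{then }(\mu^K*\nu^K)\at x\le(\mu'*\nu')\at x\text{ for all }x .
\end{gathered}
\end{equation}

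For tails, estimates like the next one are standard; see \cite{SW}.

\begin{lemma}\label{lem1}
Let $g_2=O(g)$. Let $V$ and $W$ be finite measures of the form $\sum_{i\ge1}b_iF^{*i}$ with $b_i\ge0$, and let $V\at x+W\at x=O(g(x))$. Then $(V*W)\at x=O(g(x))$. In particular, $g_k=O(g)$ for every $k$.
\end{lemma}

\begin{proof}
Fix a large $K$. We have
\[
(V*W)\at x\le(V^K*W^K)\at x+\int_{y\le K}W\at{x-y}\,V(dy)+\int_{y\le K}V\at{x-y}\,W(dy).
\]
The first term is $O(g_2)$ by \eqref{rule}. By symmetry, it remains to show that
\[
J(x):=\int_{y\le K}g(x-y)V(dy)=O(g(x)).
\]
In case (T), $J(x)\le V(\R)\,g(x-K)\le V(\R)\,g_2(x)/\ov F(K)$. In the other cases $S_i\le K$ implies $X_1\le K$, so that
\[
\int_{y\le K}g(x-y)F^{*i}(dy)\le\int_{y\le K}g_i(x-y)F(dy).
\]
Summing over $i$ gives $J(x)\le\int_{y\le K}V\at{x-y}F(dy)\le Cg_2(x)$ for large $x$. The last assertion follows by induction.
\end{proof}

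Define
\[
u_k(x)=\frac{g_{k+1}(x)}{(k+1)\,g(x)},\qquad k\ge0 .
\]
Thus $u_0=1$, and each $u_k$ is bounded at infinity if $g_2=O(g)$.

The next lemma is the main step. If we simply convolve an asymptotic relation with $F^{*k}$, we get an uncontrolled error from the event that the sum being replaced is small. We remove this error by weighting each summand by its share of the total. The weights are then evaluated by the classical symmetry identity $\E(S_i\mid S_n)=iS_n/n$.

\begin{lemma}\label{lem2}
Let $g_2=O(g)$ and $b_1,\dots,b_N,c',c''\ge0$. Suppose that
\[
c'g(x)\le\sum_{i=1}^Nb_ig_i(x)\le c''g(x)\qquad\text{for all large }x .
\]
Then, for every $k\ge0$,
\begin{equation}\label{rec}
c'u_k(x)-o(1)\le\sum_{i=1}^Nib_i\,u_{k+i-1}(x)\le c''u_k(x)+o(1).
\end{equation}
\end{lemma}

\begin{proof}
For $k=0$ this is the assumption. Fix $k\ge1$. For $x>0$ and a finite non-negative combination $\mu$ of convolution powers of $F$, put
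\begin{align*}
B_x(\mu)&=\int\frac{(x-v)^+}{x}\,\mu\at{x-v}\,F^{*k}(dv)&&\text{in cases (L) and (D)},\\
B_x(\mu)&=\iint w_x(u,v)\,\mu(du)F^{*k}(dv)&&\text{in case (T)},
\end{align*}
where
\[
w_x(u,v)=\frac{u^+}{u^++v^+}\,\I(u+v>x).
\]
We prove two facts about the linear functional $B_x$.

\smallskip
\emph{(a) For $i\ge1$ and $n=i+k$, we have $B_x(F^{*i})=\frac in\,g_n(x)+o(g(x))$.}

In case (D) this holds without an error term. Indeed, let $f_1(y)=yf(y)$. By symmetry $yg_i(y)=i\,(f_1*F^{*(i-1)})(y)$ for every $y$ and $i$. Hence $xB_x(F^{*i})=i\,(f_1*F^{*(n-1)})(x)=\frac in\,xg_n(x)$.

In case (L), let $D=\{x<S_n\le x+\ell\}$. Then $B_x(F^{*i})=\E[(x-S_n+S_i)^+/x;\,D]$. On $D$ the integrand differs from $S_i/S_n$ by at most $\ell/x$. By symmetry, $\E[S_i/S_n;D]=\frac in\,g_n(x)$. The error is therefore at most $\ell g_n(x)/x$, which is $o(g(x))$ by Lemma \ref{lem1}.

In case (T), we have $B_x(F^{*i})=\E\,w_x(S_i,S_n-S_i)$ and $0\le w_x\le1$. For $K>0$ let $D=\{S_n>x,\ \min_{j\le n}X_j\ge-K\}$. The rest of the event $\{S_n>x\}$ has probability at most
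\[
n\,\Pb(X_1<-K)\,g_{n-1}(x)\le C\,\Pb(X_1<-K)\,g(x),
\]
where $C$ does not depend on $K$. On $D$ the integrand differs from $S_i/S_n$ by at most $nK/x$. By symmetry, $\E[S_i/S_n;D]=\frac in\,\Pb(D)$. Letting first $x\to\infty$ and then $K\to\infty$ proves (a).

\smallskip
\emph{(b) If $\mu\at t\le\mu'\at t$ for all $t\ge K>0$, then $B_x(\mu)\le B_x(\mu')+o(g(x))$.}

In cases (L) and (D), split the integral according to whether $x-v\ge K$. On that region the integrands are ordered. On its complement the weight is at most $K/x$, so the contribution is at most
\begin{equation}\label{small}
\frac Kx\,(\mu*F^{*k})\at x=o(g(x)),
\end{equation}
by Lemma \ref{lem1}.

In case (T), the region $u\le K$ contributes at most \eqref{small}, because $u^++v^+>x$ whenever $w_x\ne0$. For fixed $v$, the function $u\mapsto w_x(u,v)\I(u>K)$ is non-decreasing. Its non-empty level sets are half-lines $(t,\infty)$ with $t\ge K$ or $[t,\infty)$ with $t>K$. On each of these sets $\mu$ is at most $\mu'$. Integrating over the levels proves (b).

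\smallskip
Apply (b) to the pairs $(c'F,\sum_ib_iF^{*i})$ and $(\sum_ib_iF^{*i},c''F)$. By (a), $B_x(F^{*i})/g(x)=iu_{k+i-1}(x)+o(1)$, and \eqref{rec} follows.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th1}.} Put $\beta=c/2$. In case (T) we have $g_2\ge\Pb(X_1\ge0)g$, so $\beta>0$. In cases (L) and (D), summing or integrating \eqref{hyp} gives $\ov{F^{*2}}(x)/\ov F(x)\to c$. Since $\ov{F^{*2}}\ge2\ov F-\ov F^{\,2}$ on the half-line, we then have $\beta\ge1$.

\medskip
\emph{Step 1: all convolution powers.} Apply Lemma \ref{lem2} with $b_1=0$, $b_2=1$, $N=2$ and with $c',c''$ arbitrarily close to $c$. As $u_k$ is bounded at infinity, this gives $u_{k+1}=\beta u_k+o(1)$. Hence
\begin{equation}\label{powers}
g_j(x)\sim c_j\,g(x),\qquad c_j=j\beta^{j-1},\qquad j\ge1 .
\end{equation}

\emph{Step 2: two large summands are negligible.} Fix $j$. By \eqref{powers}, for all sufficiently large $K$ we have $g(t)\le(2/c_j)g_j(t)$ for $t\ge K-\ell$. Rule \eqref{rule} then gives $(F^K*F^K)\at x\le4c_j^{-2}g_{2j}(x)$. Using \eqref{powers} again, we get
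\[
\limsup_{x\to\infty}\frac{(F^K*F^K)\at x}{g(x)}\le\frac{4c_{2j}}{c_j^2}=\frac{8\beta}{j}.
\]
As $j$ is arbitrary, the left-hand side tends to $0$ as $K\to\infty$. For $x>2K$,
\[
g_2(x)=2\int_{y\le K}g(x-y)F(dy)+(F^K*F^K)\at x .
\]
In case (T), the part of the integral over $y<-K$ is at most $\Pb(X_1<-K)g(x)$. In the other cases it vanishes. Therefore
\begin{equation}\label{H}
\lim_{K\to\infty}\limsup_{x\to\infty}\left|\int_{[-K,K]}\frac{g(x-y)}{g(x)}F(dy)-\beta\right|=0 .
\end{equation}

\emph{Step 3: a local bound.} We show that
\begin{equation}\label{harnack}
g(x+t)\le Cg(x)\qquad\text{for }|t|\le1\text{ and all large }x .
\end{equation}
In case (T) this follows from monotonicity and the inequality $g(x-1)\ov F(1)\le g_2(x)$.

In cases (L) and (D) the function $g$ is bounded. Put $p=1-\ov F(1)<1$ and fix $b\in(p,1)$. Since $\beta\ge1$, by \eqref{H} there is $K\ge2$ such that
\begin{equation}\label{up}
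b\,g(u)\le\int_{[0,K]}g(u-y)F(dy)\qquad\text{for all large }u .
\end{equation}
Let $M(x)=\sup_{x-K\le u\le x}g(u)$. For $u\in[x,x+1]$, splitting the integral at $y=1$ gives $b\,g(u)\le pM(x+1)+M(x)$. For $u\in[x+1-K,x]$ this inequality is trivial. Taking the supremum over $u$, we obtain
\begin{equation}\label{growth}
M(x+1)\le M(x)/(b-p)\qquad\text{for all large }x .
\end{equation}
We also have
\begin{equation}\label{mass}
M(x)\le C\,F(x-2K,x+\ell].
\end{equation}
This is obvious in case (L). In case (D) it follows from \eqref{up} and the boundedness of $f$.

Next choose integers $L,j\ge1$ such that the measure $\mu=F+\dots+F^{*j}$ satisfies
\[
\delta:=\inf\{\mu\at t:\ L-\ell\le t\le L+2K\}>0 .
\]
In case (D) we may take $j=2$, because $f^{*2}$ is continuous and eventually positive. In case (L) we use Property \ref{P2}. For large $L$, each of the intervals $(t,t+\ell]$ in question contains a member of a fixed finite family of sets, each of which is charged by some $F^{*i}$. These sets are open intervals of length $\ell/3$ in the non-lattice case, and lattice points otherwise.

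By \eqref{basic} and Lemma \ref{lem1},
\[
\delta\,F(x-L-2K,\,x-L+\ell]\le(\mu*F)\at x=O(g(x)).
\]
So $M(x-L)=O(g(x))$ by \eqref{mass}, and then $M(x+1)=O(g(x))$ by \eqref{growth}. This proves \eqref{harnack}.

\medskip
\emph{Step 4: limit profiles.} Let $x_n\to\infty$ in $\G$, and put $h_n(t)=g(x_n+t)/g(x_n)$ for $t\in\G$. By \eqref{harnack}, on each bounded set these functions are uniformly bounded for large $n$. We claim that a subsequence converges at every point.

If $F$ is lattice, this follows by the diagonal argument. In case (T) it follows from Helly's theorem. In case (L), the variation of $g$ on $[x,x+1]$ is at most
\begin{equation}\label{var}
F(x,x+1]+F(x+\ell,x+\ell+1]\le Cg(x),
\end{equation}
by \eqref{harnack}. So Helly's theorem for functions of bounded variation applies. In case (D), take a subsequence that converges weak$^*$ in $L^\infty$ on every bounded interval. Along it, $\int_0^Kh_n(t-y)f(y)\,dy$ converges for all $t$ and $K$. By \eqref{H} at the points $x_n+t$, the sequence $h_n(t)$ then converges too.

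Call any such pointwise limit $h$ a \emph{profile}. Clearly $h(0)=1$. Apply \eqref{H} at $x_n+t$, use dominated convergence on $[-K,K]$, and let $K\to\infty$. This gives
\begin{equation}\label{harm}
\int h(t-y)F(dy)=\beta h(t)\qquad\text{for every }t\in\G .
\end{equation}
By Property \ref{P1}, $h$ coincides almost everywhere with a non-negative combination $H$ of the functions $e^{-\theta t}$ with $\varphi(\theta)=\beta$.

We check that $h=H$ everywhere. In the lattice case there is nothing to prove. In case (T), $h$ is monotone and $H$ is continuous. In case (D), the left-hand side of \eqref{harm} does not change when $h$ is replaced by $H$.

There remains case (L) with $F$ non-lattice. Here $\varphi(\theta)=\beta$ has at most one root, and $H\neq0$ because \eqref{harnack} keeps $h$ positive. So $H(t)=Ae^{-\gamma t}$ with $\varphi(\gamma)=\beta$. The function $\kappa(t)=e^{\gamma t}h(t)-A$ vanishes almost everywhere. By \eqref{harnack} it is bounded, and by \eqref{var} its variation on unit intervals is uniformly bounded. Hence, for every $\varepsilon>0$, the set $\{|\kappa|\ge\varepsilon\}$ has a uniformly bounded number of points in each unit interval.

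Let $Y_1,Y_2,\dots$ be independent with distribution $\beta^{-1}e^{\gamma y}F(dy)$, and fix $t$. By \eqref{harm}, the sequence $\kappa(t-Y_1-\dots-Y_n)$ is a bounded martingale. Its limit is constant by the Hewitt--Savage law, so every term equals $\kappa(t)$ almost surely. If $\kappa(t)\ne0$, then all the $F^{*n}$ are concentrated on one set that has a uniformly bounded number of points in each unit interval. This contradicts Property \ref{P2}. Thus $\kappa=0$.

\medskip
\emph{Step 5: there is only one profile.} In cases (L) and (D), the equation $\varphi(\gamma)=\beta$ has exactly one root, and this root is non-negative because $\beta\ge1$. Since $h(0)=1$, every profile equals $e^{-\gamma t}$.

In case (T) profiles are non-increasing, so only non-negative roots occur in $H$. If there is one such root, we conclude as before. Suppose that there are two, $0\le\gamma_1<\gamma_2$. Then every profile has the form
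\[
h(t)=Ae^{-\gamma_1t}+(1-A)e^{-\gamma_2t},\qquad0\le A\le1 .
\]
Fix $\theta\in(\gamma_1,\gamma_2)$. By strict convexity, every profile satisfies
\begin{equation}\label{convex}
e^{\theta t}h(t)+e^{-\theta t}h(-t)>2\qquad\text{for }t\in\G,\ t\ne0 .
\end{equation}
The function $Q(x)=e^{\theta x}g(x)$ tends to zero, because $g(x)\le\varphi(\gamma_2)e^{-\gamma_2x}$.

Suppose that a profile along $(x_n)$ has $A>0$. Then $e^{\theta t}h(t)>1$ for some positive $t\in\G$, so $Q(x_n+t)>Q(x_n)$ for large $n$. The sequence $Q(x_n+mt)$, $m\ge0$, therefore attains its maximum at some $m_n\ge1$. At the points $x_n'=x_n+m_nt$ we have $Q(x_n'\pm t)\le Q(x_n')$. A profile along a subsequence of $(x_n')$ then violates \eqref{convex}. Hence $A=0$ for every profile, and we take $\gamma=\gamma_2$.

In all cases, every sequence $x_n\to\infty$ in $\G$ has a subsequence with profile $e^{-\gamma t}$. This proves \eqref{concl} for $x\in\G$. In the lattice case $g$ is constant on each interval $[k\lambda,(k+1)\lambda)$, so \eqref{concl} also holds for real $x$. \hfill$\Box$

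\medskip
\noindent{\bf Proof of Corollary \ref{cor1}.} Part (1) is case (T) of the theorem. In part (2), the finiteness of $\varphi(\gamma)$ forces $\gamma=0$, so $c=2$; by monotonicity, \eqref{shift} then holds for all real $t$. Part (3) is case (L) with $\ell=1$ and $r=e^\gamma$. Part (4) is case (T) for the distribution of $\log X$. \hfill$\Box$

\section{Proofs of Theorem \ref{th2}, Corollary \ref{cor2} and Proposition \ref{prop}}

We need the following lemma of Shanbhag \cite{Sha}.

\begin{property}\label{P3}
Let $(v_k)_{k\ge0}$ and $(w_j)_{j\ge0}$ be non-negative sequences with $w_1>0$ and $v_k>0$ for some $k\ge1$. If $v_k=\sum_{j\ge0}w_jv_{k+j}$ for all $k\ge0$, then $v_k=v_0\beta^k$ for some $\beta>0$ with $\sum_jw_j\beta^j=1$.
\end{property}

\noindent{\bf Proof of Theorem \ref{th2}.} Put $V=\sum_{i\ge1}q_iF^{*i}$, so that $V\at x\sim cg(x)$. Since $q_2>0$, we have $g_2=O(g)$. Lemma \ref{lem1} then gives $(V*V)\at x\le Cg(x)$ for large $x$. Fix a small $\varepsilon>0$. By \eqref{tau}, for all sufficiently large $N$,
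\[
\sum_{i>N}q_ig_i(x)\le\varepsilon\,(V*V)\at x .
\]
Consequently, for large $x$,
\begin{equation}\label{trunc}
\big(c-(C+1)\varepsilon\big)g(x)\le\sum_{i=1}^Nq_ig_i(x)\le(c+\varepsilon)g(x).
\end{equation}

Take any sequence $x_n\to\infty$. By Lemma \ref{lem1}, we may pass to a subsequence along which $u_k(x_n)\to v_k<\infty$ for every $k$. Apply Lemma \ref{lem2} to \eqref{trunc}, and let successively $n\to\infty$, $N\to\infty$ and $\varepsilon\to0$. We obtain
\[
v_0=1,\qquad\sum_{i\ge1}iq_i\,v_{k+i-1}=c\,v_k,\quad k\ge0 .
\]
If $v_k=0$ for all $k\ge1$, then $c=q_1$. Otherwise Property \ref{P3} applies with $w_j=(j+1)q_{j+1}/c$. In both situations $v_1$ is a non-negative root $\beta$ of the equation
\[
\sum_{i\ge1}iq_i\beta^{i-1}=c .
\]
This root is unique because $q_2>0$. Hence $u_1(x)\to\beta$, that is, $g_2(x)/g(x)\to2\beta$. Theorem \ref{th1} now gives \eqref{concl} with $\varphi(\gamma)=\beta$. \hfill$\Box$

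\medskip
\noindent{\bf Proof of Corollary \ref{cor2}.} Fix $s\in(0,R)$. Let $F\{n\}=C_ns^n/C(s)$, and let $\tau$ be Poisson with mean $C(s)$. Then $F^{*\tau}\{n\}=A_ns^n/A(s)$. So Theorem \ref{th2} applies in case (L), with $\ell=1$ and $c=C(s)/(\rho A(s))$. It gives $C_n/C_{n+1}\to se^\gamma$, whence $R=se^\gamma<\infty$ and $\varphi(\gamma)=C(R)/C(s)$. It also gives
\[
c=C(s)\,e^{C(s)(\varphi(\gamma)-1)}=C(s)A(R)/A(s).
\]
Comparing the two expressions for $c$, we get $\rho=1/A(R)$. \hfill$\Box$

\medskip
\noindent{\bf Proof of Proposition \ref{prop}.} Since $\sum_js_j=1$, the function $f$ is a probability density. The function $r_0(y)=r(1+y)$ is finite and non-increasing on $(0,\infty)$. It is positive on $(0,1)$ and vanishes elsewhere. If $j$ positive numbers have sum $y$, then one of them is at least $y/j$. Therefore
\begin{equation}\label{rj}
r^{*j}(x)\le j\,r_0\big((x-j)/j\big)\quad\text{for }x>j,\qquad r^{*j}(x)=0\quad\text{for }x\le j .
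\end{equation}
So $f$ is finite everywhere. It is positive on $(2,\infty)$, because $r^{*j}>0$ on $(j,2j)$. The identity
\[
\big(1-\sqrt{1-z}\big)^2=2\big(1-\sqrt{1-z}\big)-z
\]
gives $f^{*2}=2f-r$ at every point. In particular, $f^{*2}(x)=2f(x)$ for $x>2$.

Fix $m\ge2$. By \eqref{rj}, $f$ is bounded on $(m+1/2,m+3/4)$. On the other hand, $m$ independent copies of $\eta$ all equal $a_n$ with probability $2^{-nm}$. On this event the sum of the corresponding copies of $\xi$ lies in $(m,m+m/a_n)$. Hence the essential supremum of $f$ on this interval is at least $s_m2^{-nm}a_n/m$. This bound tends to infinity with $n$, and the proposition follows. \hfill$\Box$

\section{Appendix}

\subsection{On condition (\ref{hyp})}

In Chistyakov's setting the upper bound $\limsup\ov{F^{*2}}(x)/\ov F(x)\le2$ already implies long-tailedness. For point masses and for light tails, even the sharp upper bound is not enough.

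\begin{exam}\label{ex}
Let $p_0=0$ and $p_n=C\,2^{\lfloor\log_2n\rfloor}n^{-3}$ for $n\ge1$, where $C$ is the normalising constant. For $k\le n/2$ we have $p_{n-k}/p_n\le(n/(n-k))^3\le8$. By dominated convergence,
\[
\limsup_{n\to\infty}p_n^{*2}/p_n\le2 .
\]
However, $p_{2^m}/p_{2^m-1}\to2$ as $m\to\infty$.

Now fix $\gamma>0$, and let $F\{n\}$ be proportional to $e^{-\gamma n}p_n$. Then $\hat\gamma=\gamma$, and summing the last display gives $\limsup\ov{F^{*2}}(x)/\ov F(x)\le2\varphi(\gamma)$. But
\[
\frac{\ov F(2^m-2)}{\ov F(2^m-1)}\to\frac{1+e^\gamma}{2},\qquad\frac{\ov F(2^m-1)}{\ov F(2^m)}\to e^\gamma ,
\]
so the shift condition fails. \hfill$\Box$
\end{exam}

Nor can \eqref{hyp} be replaced by the assumption $F^{*2}\in\mathcal S(\gamma)$. Watanabe \cite{Wat19} showed that for $\gamma>0$ this class is not closed under convolution roots.

\subsection{On condition (\ref{tau})}

For bounded $\tau$, the left-hand side of \eqref{tau} is eventually zero. The ratio $q_i^{-1}\sum_{j=1}^{i-1}q_jq_{i-j}$ equals $q_0(2^i-2)$ for Poisson $\tau$ and $q_0(i-1)$ for geometric $\tau$. It is of order $i^\alpha$ for negative binomial $\tau$ with shape parameter $\alpha>0$. So \eqref{tau} holds in all these cases.

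Some restriction on $\tau$ is needed for the formula for $c$ in Theorem \ref{th2}. Let $F$ be concentrated on the half-line with mean $m$, let $\ov F$ be regularly varying with index $-\alpha<-1$, and let $\Pb(\tau>x)\sim\ov F(x)$. Then $\ov{F^{*\tau}}(x)\sim(\E\tau+m^\alpha)\ov F(x)$ by \cite{DFK10}, whereas the formula would give the constant $\E\tau$.

\end{document}
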